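\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\fix}{\mathrm{Fix}}

\title[A short proof of the Lipschitz Bebutov--Kakutani theorem]
{A Short Proof of the Multidimensional Lipschitz Bebutov--Kakutani Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gutman, Huo and Tsukamoto showed that the shift on the one-Lipschitz functions $\R^n\to[0,1]$ contains a copy of every compact metrizable $\R^n$-system whose fixed point set is homeomorphic to a subset of $[0,1]$.
We give a short self-contained proof, in which the embedding is written down as one series of Gaussian convolutions.
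The proof needs no local sections and no Baire category argument.
It also does not use the classical theorem of Bebutov, Kakutani, Jaworski and Chen, which for $\R^n$ becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Bebutov--Kakutani theorem}

This paper gives a direct proof of the Lipschitz embedding theorem for $\R^n$-actions.
After recalling its classical ancestor, we state the theorem in \S\ref{subsection: main} and construct the embedding in \S\ref{subsection: strategy}.

Throughout, $I=[0,1]$ and $T\colon\R^n\times X\to X$ is a continuous action on a nonempty compact metrizable space $X$.
We write $\fix(X,T)$ for the closed set of points fixed by every $T^t$.
The space $C(\R^n,I)$ of continuous maps $\R^n\to I$ carries the compact-open topology and the shift action $(\sigma^u\varphi)(t)=\varphi(t+u)$.
An \textbf{equivariant embedding} of $(X,T)$ in a shift-invariant set $Y\subset C(\R^n,I)$ is a topological embedding $f\colon X\to Y$ with $f\circ T^u=\sigma^u\circ f$ for all $u\in\R^n$.

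The following result is due to Bebutov \cite{Beb} and Kakutani \cite{Kak} for $n=1$, and to Jaworski \cite{Jaw} and Chen \cite{Chen} in general.

\begin{theorem}[Bebutov 1940, Kakutani 1968, Jaworski 1974, Chen 1975]\label{theorem: classical}
The system $(X,T)$ has an equivariant embedding in $C(\R^n,I)$ if and only if $\fix(X,T)$ is homeomorphic to a subset of $I$.
\end{theorem}

\subsection{The Lipschitz refinement and its earlier proofs}\label{subsection: main}

Let $\lip_1(\R^n,I)$ be the set of $\varphi\colon\R^n\to I$ such that $|\varphi(t)-\varphi(u)|\leq|t-u|$ for all $t,u\in\R^n$, where $|\cdot|$ is the Euclidean norm.
This is a compact invariant subset of $C(\R^n,I)$.
We prove the following strengthening of Theorem \ref{theorem: classical}.

\begin{theorem}[Main theorem; Gutman--Huo--Tsukamoto 2025]\label{theorem: main}
The system $(X,T)$ has an equivariant embedding in $\lip_1(\R^n,I)$ if and only if $\fix(X,T)$ is homeomorphic to a subset of $I$.
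\end{theorem}

Gutman, Jin and Tsukamoto \cite{GJT} proved the case $n=1$.
Gutman and Huo \cite{GH} treated actions in which every non-fixed point has a discrete stabilizer.
The general case is \cite[Theorem 1.7]{GHT}.
Its proof stratifies $X$ by the dimension of stabilizers, perturbs maps near local sections of each stratum, extends the perturbations by a nonlinear filter, and applies the Baire category theorem.

The simplest earlier proof that we know of, and the work closest to ours, is that of Gutman, Huo and Ouyang \cite{GHO}.
It covers all connected Lie groups, which we do not consider here, and it has two stages.
The first stage proves Theorem \ref{theorem: classical}, by passing to one-parameter subgroups, perturbing functions inside flow boxes, and applying the Baire category theorem.
The second stage composes the resulting embedding with an injective smoothing operator built from the heat flow.
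For $\R^n$ the second stage is easy, and the work lies in the first.

The idea of smoothing injectively by the heat flow belongs to \cite{GHO}.
What we add is that the heat flow can replace the first stage as well.
If suitable bump functions are smoothed for \emph{different lengths of time} and then added up, the sum already gives an embedding.
Besides the Tietze extension theorem and basic integration theory, we use only the identity theorem for entire functions and the injectivity of the Fourier transform on $L^1(\R^n)$.

Some other ingredients also have precedents.
Smoothing a Tietze extension along orbits appears in \cite[\S3]{GJT} and, with a Gaussian kernel, in \cite[\S4]{GH}.
Playing a rough function against a smoother one is in the spirit of Kakutani's use of large derivatives \cite{Kak}.
Removing Gaussian terms in the order of their variances is familiar from the identifiability of normal mixtures \cite{Tei}.

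\subsection{Strategy of the proof}\label{subsection: strategy}

Let $C_b(\R^n)$ be the space of bounded continuous real functions on $\R^n$, with the supremum norm $\|\cdot\|$.
For $s>0$ and $\varphi\in C_b(\R^n)$ put
\[
 \gamma_s(u)=(2\pi s)^{-n/2}e^{-|u|^2/(2s)},\qquad
 P_s\varphi(t)=\int_{\R^n}\gamma_s(t-u)\varphi(u)\,du,
\]
and let $P_0$ be the identity.
The $\gamma_s$ are probability densities with $\gamma_r*\gamma_s=\gamma_{r+s}$.
Hence the $P_s$ are linear contractions of $C_b(\R^n)$ that commute with the shift and satisfy $P_rP_s=P_{r+s}$.

A continuous function $g\colon X\to I$ assigns to each point $x\in X$ the signal
\[
 g^x(t)=g(T^tx)\qquad(t\in\R^n).
\]
Countably many such signals determine $x$, and our task is to merge them into a single one.
Say that a function on $\R^n$ \textbf{has a gap} if it vanishes on some nonempty open set.
A nonzero function with a gap is not real analytic, so it cannot be cancelled by functions that have been smoothed more than it has.
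This leads to the first proposition below.
The second one supplies the gaps.

\begin{proposition}\label{prop: filter}
The operators $P_s$ have the following properties.
\begin{enumerate}
 \item If $s\geq1$, then $P_s$ maps $C(\R^n,I)$ into $\lip_1(\R^n,I)$.
 \item Let $0<s_1<s_2<\dots<s$ and $\psi,\varphi_1,\varphi_2,\ldots\in C_b(\R^n)$.
 Suppose that $\sum_j\|\varphi_j\|<\infty$ and that every $\varphi_j$ has a gap. If
 \begin{equation}\label{eq: zero sum}
  P_s\psi+\sum_{j=1}^\infty P_{s_j}\varphi_j=0,
 \end{equation}
 then $\psi$ and all the $\varphi_j$ are zero.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop: bumps}
There are continuous functions $g_j\colon X\to I$ $(j\geq1)$ such that, for all $x,y\in X$,
\begin{enumerate}
 \item $g_j^x-g_j^y$ has a gap for every $j$;
 \item if $x\neq y$ and $x\notin\fix(X,T)$, then $g_j(x)\neq g_j(y)$ for some $j$.
\end{enumerate}
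\end{proposition}

These are proved in \S\ref{section: filter} and \S\ref{section: displaceable} respectively.

\begin{proof}[Proof of Theorem \ref{theorem: main}, assuming Propositions \ref{prop: filter} and \ref{prop: bumps}]
An equivariant embedding sends fixed points to constant functions, and these form a copy of $I$.
This gives necessity.

Conversely, suppose that $\fix(X,T)$ embeds in $I$.
By the Tietze theorem there is a continuous $h\colon X\to I$ that is injective on $\fix(X,T)$.
Take the $g_j$ of Proposition \ref{prop: bumps} and define
\begin{equation}\label{eq: embedding}
 \boxed{\;f(x)=\frac12\,P_2\,h^x+\sum_{j=1}^\infty\frac{1}{2^{j+1}}\,P_{2-1/j}\,g_j^x\;}
 \qquad(x\in X).
\end{equation}
The coefficients add up to $1$, so $f(x)\in\lip_1(\R^n,I)$ by Proposition \ref{prop: filter}(1).
The map $f$ is equivariant because $g^{T^ux}=\sigma^ug^x$ for every $g$, and $P_s$ commutes with $\sigma^u$.
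If $x_k\to x$, then $f(x_k)\to f(x)$ pointwise by dominated convergence.
For one-Lipschitz functions this implies uniform convergence on compact sets, so $f$ is continuous.

Suppose $f(x)=f(y)$. Then \eqref{eq: zero sum} holds with
\[
 s=2,\qquad s_j=2-\tfrac1j,\qquad
 \psi=\tfrac12(h^x-h^y),\qquad \varphi_j=2^{-j-1}(g_j^x-g_j^y).
\]
Each $\varphi_j$ has a gap by Proposition \ref{prop: bumps}(1), so all these functions vanish by Proposition \ref{prop: filter}(2).
Evaluating at $t=0$ gives $h(x)=h(y)$ and $g_j(x)=g_j(y)$ for all $j$.
By Proposition \ref{prop: bumps}(2), either $x=y$ or both points are fixed.
In the latter case $h(x)=h(y)$ also forces $x=y$.
Thus $f$ is a continuous injection of a compact space into a Hausdorff space, and hence an embedding.
\end{proof}

\section{The Gaussian filter}\label{section: filter}

We need two classical facts about Gaussian convolution, and we include their proofs.

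\begin{lemma}\label{lemma: Gaussian}
Let $s>0$ and $\varphi\in C_b(\R^n)$.
\begin{enumerate}
 \item $P_s\varphi$ is Lipschitz with constant $\|\varphi\|/\sqrt{s}$.
 \item If $P_s\varphi$ has a gap, then $\varphi=0$. In particular, $P_s$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a unit vector $v$ we have $\partial_v\gamma_s(u)=-s^{-1}(u\cdot v)\gamma_s(u)$.
By the Cauchy--Schwarz inequality,
\[
 |\partial_vP_s\varphi(t)|
 \leq\frac{\|\varphi\|}{s}\left(\int_{\R^n}(u\cdot v)^2\gamma_s(u)\,du\right)^{1/2}
 =\frac{\|\varphi\|}{\sqrt s}.
\]

(2) Expanding $|t-u|^2$ gives $P_s\varphi(t)=e^{-|t|^2/(2s)}H(t/s)$, where
\[
 H(z)=\int_{\R^n}e^{z_1u_1+\dots+z_nu_n}\,\gamma_s(u)\varphi(u)\,du\qquad(z\in\mathbb{C}^n).
\]
The function $H$ is entire, because $\gamma_s\varphi$ has Gaussian decay.
It vanishes on a nonempty open subset of $\R^n$.
All its Taylor coefficients at a point of that subset are therefore zero, and so $H=0$.
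But $\xi\mapsto H(-i\xi)$ is the Fourier transform of the continuous integrable function $\gamma_s\varphi$.
Hence $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: filter}]
Since $\gamma_s$ is a probability density, $P_s$ preserves $C(\R^n,I)$.
So (1) follows from Lemma \ref{lemma: Gaussian}(1).

For (2), suppose that some $\varphi_m$ is nonzero, and take the least such $m$.
Put $r=s_{m+1}-s_m>0$ and
\[
 \theta=P_{s-s_{m+1}}\psi+\sum_{j>m}P_{s_j-s_{m+1}}\varphi_j .
\]
The series converges uniformly, so $\theta\in C_b(\R^n)$, and \eqref{eq: zero sum} reads
\[
 P_{s_m}(\varphi_m+P_r\theta)=0 .
\]
As $P_{s_m}$ is injective, $P_r\theta=-\varphi_m$.
The right-hand side has a gap, so $\theta=0$ by Lemma \ref{lemma: Gaussian}(2).
Then $\varphi_m=0$, a contradiction.
Thus every $\varphi_j$ is zero.
It follows that $P_s\psi=0$, and hence $\psi=0$.
\end{proof}

\section{Displaceable sets}\label{section: displaceable}

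Call a closed set $K\subset X$ \textbf{displaceable} if $K\cap T^aK=\emptyset$ for some $a\in\R^n$.
The next lemma says that any two points are outside such a set at some common time.

\begin{lemma}\label{lemma: displaceable}
If $K$ is displaceable and $x,y\in X$, then the open set
\[
 \{t\in\R^n\mid T^tx\notin K\text{ and }T^ty\notin K\}
\]
is nonempty.
\end{lemma}

\begin{proof}
Otherwise the closed sets $A=\{t\mid T^tx\in K\}$ and $B=\{t\mid T^ty\in K\}$ cover $\R^n$.
Choose $a$ with $K\cap T^aK=\emptyset$.
Then $t\in A$ implies $t+a\notin A$, and likewise for $B$.
So neither set is all of $\R^n$, and since $\R^n$ is connected, they have a common point $t$.
But then $t+a\notin A\cup B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: bumps}]
Fix a compatible metric $d\leq1$ on $X$, and a countable base of open sets that includes $\emptyset$.
Let $U_1,U_2,\dots$ list, with repetitions allowed, the members of the base whose closures are displaceable.
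Each $U_j$ is a proper subset of $X$, so we may set
\[
 g_j(x)=d(x,X\setminus U_j).
\]
Lemma \ref{lemma: displaceable} with $K=\overline{U_j}$ gives a nonempty open set on which both $g_j^x$ and $g_j^y$ vanish.
This proves (1).

If $x$ is not fixed, then $T^ax\neq x$ for some $a$.
By the continuity of $T^a$, every sufficiently small closed neighborhood of $x$ is displaceable.
Given $y\neq x$, there is therefore a $j$ with $x\in U_j$ and $y\notin U_j$.
Then $g_j(x)>0=g_j(y)$, which proves (2).
\end{proof}

The proof of Theorem \ref{theorem: main} is now complete.

\section{A complement on generic embeddings}

The argument of \cite{GHT} gives more than Theorem \ref{theorem: main} states: the values at the fixed points can be prescribed, and embeddings are generic.
This section, which is not needed for the theorem, recovers both facts by changing the constants in \eqref{eq: embedding}.

Let $\iota\colon\fix(X,T)\to I$ be a topological embedding.
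Let $\mathcal{C}$ consist of the equivariant continuous maps $f\colon X\to\lip_1(\R^n,I)$ such that $f(x)$ is the constant $\iota(x)$ for each fixed point $x$.
We give $\mathcal{C}$ the metric $\sup_x\|f(x)-f'(x)\|$.

\begin{proposition}
The space $\mathcal{C}$ is nonempty, and the embeddings form a dense $G_\delta$ subset of it.
\end{proposition}

\begin{proof}
Extend $\iota$ to a continuous $h\colon X\to I$ with $h<1$ off $\fix(X,T)$.
For this, multiply any extension by $1-d(\cdot,\fix(X,T))$, or take $h=0$ if there are no fixed points.
Then $f_0(x)=P_4h^x$ defines an element of $\mathcal{C}$.
Each $f_0(x)$ is $\frac12$-Lipschitz, and $f_0(x)(0)<1$ when $x$ is not fixed.

For each $m\geq1$, the condition that $f(x)\neq f(y)$ whenever $d(x,y)\geq1/m$ is open in $\mathcal{C}$, by compactness.
So the embeddings form a $G_\delta$ set.

For density, let $f\in\mathcal{C}$ and $0<\varepsilon<1$, and put
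\[
 h_1(x)=(1-\varepsilon)f(x)(0)+\varepsilon f_0(x)(0).
\]
Then $h_1$ extends $\iota$, and $h_1<1$ off $\fix(X,T)$.
Each $h_1^x$ is $(1-\frac\varepsilon2)$-Lipschitz and lies within $\varepsilon$ of $f(x)$.
Take $s=\varepsilon^2/n$, so that $\|P_sh_1^x-h_1^x\|\leq\int|u|\gamma_s(u)\,du\leq\varepsilon$, and choose $s/2\leq s_1<s_2<\dots<s$.

The support of each $g_j$ from \S\ref{section: displaceable} is compact and displaceable.
It thus contains no fixed point, and $1-h_1$ has a positive lower bound on it.
So we can choose $c_j>0$ with
\[
 2^{n/2}\sum_jc_jg_j\leq1-h_1,\qquad
 \sum_jc_j\leq\frac\varepsilon2\sqrt{\frac s2}.
\]
Define $f'(x)=P_sh_1^x+\sum_jc_jP_{s_j}g_j^x$.
Since $\gamma_{s_j}\leq2^{n/2}\gamma_s$, the first inequality gives $0\leq f'(x)\leq1$.
By the second inequality and Lemma \ref{lemma: Gaussian}(1), $f'(x)$ is one-Lipschitz and lies within $3\varepsilon$ of $f(x)$.
At a fixed point $x$ every $g_j^x$ is zero, so $f'(x)=\iota(x)$.
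Finally, $f'$ is equivariant, continuous and injective by the argument given for \eqref{eq: embedding}.
Hence $f'\in\mathcal{C}$ is an embedding within $3\varepsilon$ of $f$.
\end{proof}

\end{document}
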